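\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\newcommand{\floor}[1]{{\left\lfloor #1 \right\rfloor}}
\newcommand{\ceil}[1]{{\left\lceil #1 \right\rceil}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pnt}{pnt}

\begin{document}

\title[Chip games and a linear gap]{Chip games and a linear gap between paintability and choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complete $r$-partite graph with parts of size $N$ has paint number $\log_{r/(r-1)}N+O(r)$, and that for large $N$ this exceeds its choice number by $\Theta(r\log\log N)$.
The implied constants are absolute.
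Consequently, the largest difference between the two parameters on $n$ vertices is $\Theta(n)$.
The case $r=2$, which gives $\Omega(\log\log n)$, is due to Duraj, Gutowski and Kozik.
We sharpen that case too: the least $N$ for which $K_{N,N}$ is not $k$-paintable is $(\kappa+o(1))2^k$ for a constant $\kappa\in[\ln2,1]$.
The same chip games give tight bounds for on-line coloring of uniform hypergraphs with any fixed number of colors.
\end{abstract}

\maketitle

\section{Introduction}

We first state our results on paintability and on hypergraphs and compare them with earlier work.
Section~\ref{sec:chips} translates both subjects into chip games, and Section~\ref{sec:main} contains the proofs.
We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\subsection{Paintability}

Schauz~\cite{Schauz} and Zhu~\cite{Zhu} introduced the following game on a graph $G$.
In every round Lister marks a nonempty set of uncolored vertices, and Painter colors an independent subset of it.
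Painter loses if some vertex has been marked $k$ times and is still uncolored at the end of a round.
If Painter can avoid this, $G$ is \emph{$k$-paintable}.
The least such $k$ is the \emph{paint number} $\pnt(G)$, and it is at least the choice number $\ch(G)$.

Zhu asked whether $\pnt(G)-\ch(G)$ can be arbitrarily large.
Duraj, Gutowski and Kozik~\cite{DGK} proved that $\pnt(K_{N,N})=\log N+O(1)$.
Combined with a bound of Radhakrishnan and Srinivasan~\cite{RS}, this gives $n$-vertex graphs with a difference of order $\log\log n$, which is logarithmic in their choice number.
We know of no larger separation in the literature.

Let $K_{N*r}$ be the complete $r$-partite graph with parts of size $N$.
We extend the theorem of~\cite{DGK} to all these graphs.

\begin{theorem}\label{thm:paint}
There is an absolute constant $C$ such that for all $N\geq1$ and $r\geq2$,
\[
 \log_{r/(r-1)}N-Cr\leq\pnt(K_{N*r})\leq\ceil{\log_{r/(r-1)}N}+r.
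\]
\end{theorem}

An error term of order $r$ is needed already for $N=1$.

Alon~\cite{Alon92} showed that $\ch(K_{N*r})=\Theta(r\log N)$.
The leading term as $N\to\infty$ is $\log_{r/(r-1)}N$, as proved by Gazit and Krivelevich~\cite{GK} for fixed $r$ and by Alon~\cite{Alon20} for growing $r$.
When $r$ is at most a small power of $\log N$, the order of the second term follows from results on panchromatic colorings~\cite{Shabanov,AB}.
We need it for all $r$, and above all when $r$ is much larger than $N$.

\begin{theorem}\label{thm:choice}
There is an absolute constant $N_0$ such that, uniformly for $N\geq N_0$ and $r\geq2$,
\[
 \ch(K_{N*r})=\log_{r/(r-1)}N-\Theta(r\log\log N),
\]
and
\[
 \pnt(K_{N*r})-\ch(K_{N*r})=\Theta(r\log\log N).
\]
\end{theorem}

Fixing $N=N_0$, taking $r=\floor{n/N_0}$ and adding isolated vertices, we get a separation of the largest possible order in $n$.

\begin{corollary}
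The maximum of $\pnt(G)-\ch(G)$ over graphs on $n$ vertices is $\Theta(n)$.
In particular, for some constant $c>0$ there are graphs of arbitrarily large choice number with $\pnt(G)\geq(1+c)\ch(G)$.
\end{corollary}

Our constant $c$ is very small, and we do not know whether the ratio $\pnt(G)/\ch(G)$ is unbounded.

For two parts we can look inside the error term.
Let $t(k)$ be the least $N$ for which $K_{N,N}$ is not $k$-paintable.
The bounds in~\cite{DGK} are $\frac12\cdot2^k\leq t(k)\leq8\cdot2^k$.

\begin{theorem}\label{thm:limit}
The limit $\kappa=\lim_{k\to\infty}t(k)/2^k$ exists, and $\ln2\leq\kappa\leq1$.
Hence
\[
 \pnt(K_{N,N})=\floor{\log(N/\kappa)+o(1)}+1.
\]
\end{theorem}

For instance, $\pnt(K_{N,N})=k+1$ whenever $k$ is large and $1.01\cdot2^k\leq N\leq1.38\cdot2^k$.

\subsection{On-line coloring of uniform hypergraphs}

In this game, studied by Aslam and Dhagat~\cite{AD}, the number of edges and their size $k$ are announced in advance.
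Presenter reveals the vertices one at a time, each with the edges containing it, and Colorer at once gives the new vertex one of $r$ colors.
Let $m^{OL}(k,r)$ be the least number of edges with which Presenter can force a monochromatic edge.
Let $p^{OL}(k,r)$ be the least number with which he can force an edge that misses a color.

It is shown in~\cite{DGK} that $m^{OL}(k,2)\leq16\cdot2^k$.
For more colors, Khuzieva, Shabanov and Svyatokum~\cite{KSS} proved that
\begin{gather*}
 r^{k-1}\leq m^{OL}(k,r)\leq k(r-1)^2r^k,\\
 \tfrac1r\left(\tfrac r{r-1}\right)^k\leq p^{OL}(k,r)\leq3kr(r-1)^2\left(\tfrac r{r-1}\right)^{k+1}.
\end{gather*}
Bradshaw et al.~\cite{Bradshaw} improved the last bound by adapting a strategy from~\cite{DGK}, and deduced a lower bound on $\pnt(K_{N*r})$.
Akhmejanova, Bogdanov and Chelnokov~\cite{ABC} solved continuous versions of these games and pointed out the gap of order $k$ for $r>2$.
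We close this gap.

\begin{corollary}\label{cor:hyper}
For every fixed $r\geq2$,
\[
 m^{OL}(k,r)=\Theta(r^k)\qquad\text{and}\qquad p^{OL}(k,r)=\Theta\left(\left(\tfrac r{r-1}\right)^k\right).
\]
Moreover, $m^{OL}(k,2)=(\kappa+o(1))2^k$.
\end{corollary}

\section{Chip games}\label{sec:chips}

The games and the translations in this section come from~\cite{AD,DGK}; see~\cite{ABC,Bradshaw} for more than two paths.

\subsection{General chip game}

Fix integers $1\leq q<r$.
The board of the \emph{$(k,N)$ chip game} consists of $r$ paths with vertices numbered $k,k-1,\ldots,0$.
Each path starts with $N$ chips on vertex $k$.
In a round, Pusher pushes a nonempty set of chips one step towards $0$.
Remover then \emph{names} $q$ paths, and the chips just pushed on these paths are removed.
Pusher wins if a round ends with a chip on vertex $0$, and Remover wins if the board becomes empty.

Pusher is free to ignore chips.
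If his strategy calls for an empty move, he skips it and imagines an answer.

Unless we say otherwise, $q=1$.
We put
\[
 \rho=\frac r{r-q},\qquad\lambda=\ln\rho.
\]
For $q=1$ all constants, including those hidden in the words ``large enough'', are independent of $r$.
For $q>1$ they may depend on $r$.
With this convention we always have $\rho=O(1)$ and $1\leq r\lambda=O(1)$.

\subsection{Chip game -- paintability}

Let the paths stand for the parts of $K_{N*r}$ and the chips for its uncolored vertices.
Marking a vertex corresponds to pushing its chip.
An independent set lies in a single part, and Painter loses nothing by coloring all marked vertices of that part.
So $\pnt(K_{N*r})>k$ if and only if Pusher wins the $(k,N)$ chip game.

\subsection{Chip game -- on-line coloring of uniform hypergraphs}\label{sec:hyper}

Suppose that Pusher wins the $(k,N)$ chip game.
Presenter takes one edge for each of the $rN$ chips, and turns each move into a new vertex lying in the edges of the pushed chips.
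For $q=1$ he reads color $i$ as naming path $i$.
A chip that reaches $0$ on path $i$ is then an edge that misses color $i$, so $p^{OL}(k,r)\leq rN$.
For $q=r-1$ he reads color $i$ as naming all paths except $i$.
Such a chip is then a monochromatic edge, so $m^{OL}(k,r)\leq rN$.

For $r=2$, Colorer can follow a strategy of Remover by representing each edge by one chip on each path.
This gives $m^{OL}(k,2)\geq t(k)$.

\section{Main results}\label{sec:main}

\subsection{General game}

We start with the upper bound in Theorem~\ref{thm:paint}, a variant of the weight argument of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{proposition}\label{prop:remover}
Let $\ell=\ceil{\log_\rho N}$.
Remover wins the $(\ell+r,N)$ chip game.
\end{proposition}

\begin{proof}
Give every chip the initial weight $\rho^{-\ell}$, so that the total weight is at most $r$.
A round is \emph{special} if a chip of weight $1$ is pushed.
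In such a round Remover names the path of one such chip and changes no weights, so the total drops by at least $1$.
In any other round he names the path with the largest pushed weight and multiplies the weights of the remaining pushed chips by $\rho$.
This does not increase the total.

No weight ever exceeds $1$, so a chip advances in at most $\ell$ rounds that are not special.
After $r$ special rounds the board is empty.
Thus no chip survives $\ell+r$ pushes.
\end{proof}

In the rest of this subsection $q$ is arbitrary.
Pusher will play in phases.
At the start of a phase of $T$ rounds he gives some chips a \emph{schedule} $S\subseteq[T]$.
Such a chip is pushed in the rounds belonging to $S$, as long as it is on the board.
We write $A_i$ for the set of rounds of the phase in which path $i$ is named, and $\alpha_i=|A_i|/T$.
Thus $\sum_i\alpha_i=q$, and a chip on path $i$ with $S\cap A_i=\emptyset$ survives and advances $|S|$ steps.

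The schedules come from the random construction of Erd\H{o}s~\cite{Erdos}.
We group the rounds into blocks to make the estimate independent of $r$.

\begin{proposition}\label{prop:schedule}
Let $h$ be an integer such that $H=\lambda h$ is large enough, and let $T=\ceil{r/H^2}\ceil{H^6}$.
For all integers $d\in[h/2,h]$ and $n\leq e^{2H}$ there are $d$-element sets $S_1,\ldots,S_n\subseteq[T]$ with the following property.
If $A\subseteq[T]$ and $\mu=n(1-|A|/T)^d\geq H^9$, then at least $(1-O(1/H))\mu$ of these sets are disjoint from $A$.
\end{proposition}

\begin{proof}
Split $[T]$ into $U=\ceil{H^6}$ blocks of size $m=\ceil{r/H^2}$, and put $s=\ceil{d/m}$.
Since $h\leq rH$, we have $s\leq H^3+1$.
Independently for each $j$, choose $s$ distinct blocks at random and let $S_j$ be any $d$-element subset of their union.

For a set $B$ of blocks, let $\mu_B$ be the expected number of indices $j$ that choose no block of $B$.
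If $\mu_B\geq H^9/2$, then by Chernoff's bound the actual number is below $(1-1/H)\mu_B$ with probability at most $e^{-H^7/4}$.
There are only $2^U$ sets $B$, so we can fix a choice for which this never happens.

Let $A$ be as in the statement and $\alpha=|A|/T$.
From $(1-\alpha)^d\geq e^{-2H}$ we get $\alpha d\leq2H$, $\alpha\leq4\lambda$ and $1-\alpha\geq\rho^{-4}$.
Let $B$ be the set of blocks that meet $A$.
Then $|B|\leq m\alpha U$, and so
\[
 \mu_B\geq n(1-\beta)^s,\qquad\text{where }\beta=\frac{m\alpha U}{U-s}=m\alpha\bigl(1+O(H^{-3})\bigr).
\]
If $m=1$, then $(1-\beta)^s=(1-\alpha)^d(1-O(\alpha dH^{-3}))$.
If $m>1$, then $m\leq2r/H^2$ and $\beta=O(H^{-2})$, which gives
\[
 (1-\beta)^s\geq\exp\bigl(-(d+m)\alpha(1+O(H^{-2}))\bigr)\geq e^{-\alpha d-O(1/H)}.
\]
In both cases $\mu_B\geq(1-O(1/H))\mu$, and the claim follows.
\end{proof}

A single phase wins only with a surplus of chips that is polynomial in $H$.
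We get rid of the surplus by halving $H$ repeatedly.
In every phase a few chips are scheduled to go all the way to $0$.
Their threat forces Remover to spread his answers almost evenly over the paths, which lets the other chips go halfway with little loss.

Write $H=\lambda h$ as before.
A vector $(z_1,\ldots,z_r)$ of real numbers is an \emph{$h$-profile} of a position if it satisfies two invariants.
\smallskip

\noindent\textbf{Cap Invariant:} \emph{$z_i\leq14\ln H$ for every $i$.}
\smallskip

\noindent\textbf{Supply Invariant:} \emph{If $e^{H+z_i}\geq H^{12}$, then path $i$ has at least $e^{H+z_i}$ chips on vertex $h$.}
\smallskip

Paths with $e^{H+z_i}\geq H^{12}$ are called \emph{active}.
The other paths may be empty.
The \emph{mean} of the profile is $\bar z=\frac1r\sum_iz_i$.

\begin{proposition}\label{prop:phase}
There is a constant $H_0\geq16$ with the following property.
If $H\geq H_0$ and a position has an $h$-profile of mean $\bar z\geq-\ln H$, then Pusher can either win or reach a position with an $\floor{h/2}$-profile of mean at least $\bar z-H^{-1/2}$.
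\end{proposition}

\begin{proof}
Put $h'=\floor{h/2}$, $d=h-h'$, $H'=\lambda h'=H/2-O(1)$ and $\nu_i=e^{H+z_i}$.
On vertex $h$ of every active path $i$, Pusher selects $\floor{\nu_i/H}$ \emph{sprinters} and $\floor{\nu_i-\nu_i/H}$ \emph{walkers}.
Using Proposition~\ref{prop:schedule}, he gives the sprinters schedules of size $h$ and the walkers schedules of size $d$.
He plays all of them in one phase.
Suppose that he does not win.

No sprinter reaches $0$, so $\floor{\nu_i/H}(1-\alpha_i)^h<H^9$ on every active path.
Hence $\nu_i(1-\alpha_i)^h\leq H^{12}$ there, and this inequality is trivial for the other paths.
Put $u_i=\rho(1-\alpha_i)-1$.
Then $\sum_iu_i=0$, and the inequality reads
\begin{equation}\label{eq:sprint}
 e^{z_i}(1+u_i)^h\leq H^{12}\qquad\text{for all }i.
\end{equation}
If $u_i>0$, then $1+u_i\leq\rho$ and~\eqref{eq:sprint} give
\[
 u_i\leq\rho\ln(1+u_i)\leq\rho(14\ln H-z_i)/h.
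\]
The last expression is nonnegative for every $i$, and its sum over all $i$ is at most $15\rho r\ln H/h=O(\ln H/H)$.
Therefore $\sum_i|u_i|=O(\ln H/H)$.

Let $y_i=z_i+d\ln(1+u_i)$, so that $\nu_i(1-\alpha_i)^d=e^{H'+y_i}$.
Since $\ln(1+u_i)\geq u_i-u_i^2$ and $d\leq rH$, we have
\begin{equation}\label{eq:mean}
 \sum_iy_i\geq r\bar z-d\sum_iu_i^2\geq r\bar z-O(r\ln^2H/H).
\end{equation}
From~\eqref{eq:sprint} and $d\geq h/2$ we also get
\begin{equation}\label{eq:cap}
 y_i\leq\left(1-\tfrac dh\right)z_i+\tfrac dh\cdot12\ln H\leq13\ln H\leq14\ln H'.
\end{equation}
We now choose the new profile with $z_i'\leq y_i$, so that the Cap Invariant holds.
\smallskip

\textbf{Case 1.} $e^{H'+y_i}\geq H^{12}$.
Then path $i$ was active, and by Proposition~\ref{prop:schedule} at least $(1-O(1/H))e^{H'+y_i}$ of its walkers have reached vertex $h'$.
We can take $z_i'=y_i-O(1/H)$.
\smallskip

\textbf{Case 2.} $e^{H'+y_i}<H^{12}$.
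We take $z_i'=y_i-12$.
As $H/e\leq H'$, the path is not active in the new profile.
\smallskip

In Case 2 we have $y_i\leq-H/3$.
By~\eqref{eq:mean} and~\eqref{eq:cap}, the numbers $13\ln H-y_i$ are nonnegative and have sum at most $15r\ln H$.
So Case 2 occurs for at most $45r\ln H/H$ paths.
Altogether the mean drops by $O(\ln^2H/H)$, which is at most $H^{-1/2}$ for large $H$.
\end{proof}

\begin{proposition}\label{prop:pusher}
Let $C_0=14\ln H_0+1$.
Pusher wins from every position that has a profile of mean at least $C_0$.
In particular, there is a constant $C_1$ such that he wins the $(k,N)$ chip game whenever $N\geq C_1\rho^k$.
\end{proposition}

\begin{proof}
While the mean is at least $C_0-1$, the Cap Invariant gives $H\geq H_0$, so Proposition~\ref{prop:phase} applies.
Each phase divides $H$ by at least $2$.
Hence the total loss in the mean is at most $4H_0^{-1/2}\leq1$, and Pusher can always play another phase.
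Since $H$ cannot be halved forever while staying at least $H_0$, he wins in one of the phases.

If $14\ln(\lambda k)\geq C_0$ and $N\geq e^{C_0}\rho^k$, then $(C_0,\ldots,C_0)$ is a $k$-profile of the starting position.
The least $k$ satisfying the first condition has $\rho^k=O(1)$.
Decreasing $k$ only helps Pusher, so the smaller values of $k$ are covered by enlarging $C_1$.
\end{proof}

As $1/\lambda\leq r$, Propositions~\ref{prop:remover} and~\ref{prop:pusher} prove Theorem~\ref{thm:paint}.
The cases $q=1$ and $q=r-1$ of Proposition~\ref{prop:pusher}, together with Section~\ref{sec:hyper} and the lower bounds of~\cite{KSS}, prove the first part of Corollary~\ref{cor:hyper}.

\subsection{Off-line lists}

From now on $q=1$.
Theorem~\ref{thm:choice} follows from Theorem~\ref{thm:paint} and the next proposition, which places $\lambda\ch(K_{N*r})$ between $\ln N-9\ln\ln N-O(1)$ and $\ln N-\frac1{100}\ln\ln N+O(1)$.

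\begin{proposition}
Let $H=\lambda k$ be large enough.
If $N\geq H^9\rho^k$, then $K_{N*r}$ is not $k$-choosable.
If $N\leq H^{1/100}\rho^k$, then it is $k$-choosable.
\end{proposition}

\begin{proof}
For the first claim we may assume that $N=\ceil{H^9\rho^k}$.
In every part use the sets of Proposition~\ref{prop:schedule}, with $d=h=k$, as lists.
In a proper coloring some part uses at most $T/r$ colors, and one of its lists avoids all of them.

For the second claim we distribute the colors among the parts at random, as in~\cite{Alon92,GK}, and reserve a few colors for repairs.
Frequent colors will be distributed evenly, which makes failures rare.
Infrequent colors will make repairs unlikely to collide.

Fix lists $L(v)$ of size $k$.
Put $s=\frac1{10}\ln H$ and $\gamma=s(r-1)/k$.
Since $k\geq(r-1)H$, we have $\gamma\leq s/H$.
A color is \emph{popular} if it lies in at least $rN/\sqrt H$ lists.
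There are at most $k\sqrt H$ popular colors.
A vertex is \emph{heavy} if its list has more than $k/10$ popular colors, and \emph{light} otherwise.

Every color is independently \emph{reserved} with probability $\gamma$.
A reserved color is of the \emph{first kind} with probability $0.9$, and of the \emph{second kind} otherwise.
Each unreserved unpopular color goes to an independent uniformly random part.
For the unreserved popular colors we prepare $M=r\ceil{k\sqrt H/r}\leq2k\sqrt H$ slots, $M/r$ in each part, and choose a uniformly random injection into the slots.
A vertex is \emph{bad} if no color of its list goes to its part.
Every other vertex takes such a color.
\smallskip

\noindent\textbf{Two estimates.}
Condition on the reserved colors and their kinds.
Let $L(v)$ contain $f_v$ reserved colors and $m_v$ unreserved popular colors.
If $j$ colors have already been put in slots outside the part of $v$, the next one avoids this part with probability $1-\frac{M/r}{M-j}\leq\rho^{-1}(1-\frac j{rM})$.
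Hence
\begin{equation}\label{eq:one}
 \Pr(v\text{ is bad})\leq\rho^{f_v-k}\exp\left(-\frac{m_v(m_v-1)}{2rM}\right).
\end{equation}
We claim that for $u$ and $v$ in different parts,
\begin{equation}\label{eq:two}
 \Pr(u\text{ and }v\text{ are bad})\leq2\rho^{f_u+f_v-2k}.
\end{equation}
If all colors were distributed independently, this would hold without the factor $2$, because $1-2/r\leq\rho^{-2}$.
To compare the two distributions, divide the slots into three classes: those in the part of $u$, those in the part of $v$, and the rest.
Let the classes have sizes $M_1,M_2,M_3$.
Fix a feasible assignment of the $y\leq2k$ unreserved popular colors of $L(u)\cup L(v)$ to the classes, with $n_l$ colors in class $l$.
Its probability, divided by its probability under independence, equals
\[
 \prod_{l=1}^3\prod_{j=0}^{n_l-1}\left(1-\frac j{M_l}\right)\Big/\prod_{j=0}^{y-1}\left(1-\frac jM\right).
\]
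Order the fractions $j/M_l$ in the numerator as $\xi_0\leq\dots\leq\xi_{y-1}$.
For any $\xi\geq0$, at most $\xi M+3$ of them are at most $\xi$, so $\xi_j\geq(j-2)/M$.
The ratio is therefore at most $(1-2k/M)^{-2}\leq2$, which proves~\eqref{eq:two}.

We now drop the conditioning.
Since $\rho-1=1/(r-1)$ and $\rho\leq2$, we have $\Ex\rho^{f_v}\leq e^s$.
Similarly, given that one specified color is reserved, $\rho^{2f_v}$ has expectation at most $4e^{3s}$, and hence so does $\rho^{f_u+f_v}$.
\smallskip

\noindent\textbf{Heavy vertices.}
We have $\Pr(f_v>k/20)\leq2^k\gamma^{k/20}\leq\rho^{-2k}$.
If $v$ is heavy and $f_v\leq k/20$, then $m_v\geq k/20$, and the exponential factor in~\eqref{eq:one} is $e^{-\Omega(\sqrt H)}$.
So the expected number of bad heavy vertices is at most
\[
 rH^{1/100}\bigl(e^{s-\Omega(\sqrt H)}+e^{-H}\bigr)=O(r/H).
\]

\noindent\textbf{Light vertices.}
Let $g_v$ be the number of unpopular reserved colors of the first kind in $L(v)$.
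Every light vertex with $g_v>r$ \emph{draws} one of these colors, uniformly and independently.
A \emph{clash} is a pair of bad light vertices in different parts that draw the same color.
There are at most $rNk\cdot rN/\sqrt H$ triples consisting of two vertices and a common unpopular color.
By~\eqref{eq:two}, the expected number of clashes is at most
\[
 \frac{r^2N^2k}{\sqrt H}\cdot\frac\gamma{r^2}\cdot8e^{3s}\rho^{-2k}\leq8srH^{0.02+0.3-0.5}=O(rH^{-1/6}).
\]

\noindent\textbf{Supply of reserved colors.}
Let $g$ be either $g_v$ or the number of reserved colors of the second kind in $L(v)$, and write $\Ex g=\beta s(r-1)$.
By~\eqref{eq:one}, the independence of the reservations, and $\rho^r\leq4$,
\begin{align*}
 \Pr(v\text{ is bad and }g\leq r)&\leq\rho^{-k}(\rho e)^r\,\Ex\bigl[\rho^{f_v-g}e^{-g}\bigr]\\
 &\leq\frac{4\rho^{-k}}r\exp\bigl(2r+(1-\beta)s-0.6\beta s(r-1)\bigr).
\end{align*}
If $v$ is light and $g=g_v$, then $\beta\geq0.81$, and the last exponent is at most $-s/4$ for large $s$.
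For the second kind $\beta=0.1$, and the same bound holds provided that $r>30$.
In either case the sum of these probabilities over the vertices concerned is at most $4H^{1/100-1/40}$.
\smallskip

Let $Z$ consist of the bad heavy vertices and the vertices in clashes.
By the estimates above and Markov's inequality, with positive probability all of the following hold: $|Z|<r/30$; every bad light vertex draws a color; and, if $r>30$, every bad vertex has more than $r$ reserved colors of the second kind.
The bad vertices outside $Z$ take the colors they have drawn.
If $r\leq30$, then $Z$ is empty.
Otherwise we greedily give the vertices of $Z$ distinct colors of the second kind.
The resulting coloring is proper.
\end{proof}

\subsection{Game on two paths}

Now let $r=2$.
A chip on vertex $j$ has \emph{weight} $2^{-j}$.
The lower bound in Theorem~\ref{thm:limit} comes from replacing the usual sum of weights by a product.

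\begin{proposition}\label{prop:ln2}
Remover wins the $(k,N)$ chip game if $N\leq(2^k-1)\ln2$.
\end{proposition}

\begin{proof}
Let $\Pi_i$ be the product of $1-w$ over the weights $w$ of the chips on path $i$.
Initially $\Pi_1+\Pi_2=2(1-2^{-k})^N>1$.
For weights $w_j\leq\frac12$ we have
\[
 \frac12\Bigl(1+\prod_j(1-2w_j)\Bigr)\geq\prod_j(1-w_j),
\]
by induction from the inequality $2(1+ab)\geq(1+a)(1+b)$ for $a,b\in[0,1]$.
Applied to the pushed chips, this shows that the average of $\Pi_i$ over the two answers is at least its current value.
So Remover can maintain $\Pi_1+\Pi_2>1$.
Both products then stay positive, and no chip reaches $0$.
\end{proof}

If the two paths carry weights $x$ and $y$, we call $\sqrt{xy}$ the \emph{strength} of the position.
For a positive integer $M$, a \emph{$(k,M)$-position} has all its chips on vertices $k-M,\ldots,k$ and has $x,y\in[1/M,M]$.
A number $c>0$ is \emph{sufficient} if, for every $M$ and all $k$ large in terms of $M$, Pusher wins from every $(k,M)$-position of strength at least $c$.
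Let $\kappa$ be the infimum of the sufficient numbers.
Clearly
\begin{equation}\label{eq:limsup}
 \limsup_{k\to\infty}t(k)/2^k\leq\kappa.
\end{equation}
We will show that $\kappa$ is the limit in Theorem~\ref{thm:limit}.

\begin{proposition}\label{prop:descent}
The number $\kappa$ is finite.
Moreover, fix $M$ and $\epsilon>0$, then a large enough $h_1$, and then a large enough $k$.
From any $(k,M)$-position of strength $c$, Pusher can either win or obtain a set of chips of strength at least $(1-\epsilon)c$, all on vertices with the same index $h\in[h_1,2h_1)$.
The size of this set is bounded in terms of $h_1$.
\end{proposition}

\begin{proof}
Pusher first levels the chips in one phase.
On each path he selects $\ceil{2^k/k}$ sprinters, of total weight $o(1)$, and gives them the schedules of Proposition~\ref{prop:schedule} with $d=h=k$.
Here $T=O(k^6)$.
Among the other chips on vertex $k-M+j$ of each path he distributes the $j$-element subsets of $[T]$ as evenly as possible.

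If he does not win, then $(2(1-\alpha_i))^k\leq k^{10}$ for $i=1,2$.
Since $\alpha_1+\alpha_2=1$, this gives $\alpha_i=\frac12+o(1)$.
So a fraction $2^{-j}+o(1)$ of the $j$-element sets avoid $A_i$, and the uneven distribution affects only $O(T^M)$ chips.
Hence the chips now on vertex $k-M$ have weights $x+o(1)$ and $y+o(1)$.
The natural logarithms of these weights form a $(k-M)$-profile of mean $\ln c+o(1)$.
By Proposition~\ref{prop:pusher}, the number $2e^{C_0}$ is sufficient.

For the second claim, Pusher applies Proposition~\ref{prop:phase} as long as $h\geq2h_1$.
The mean drops by $O(h_1^{-1/2})$ in total, so it stays above $-\ln H$.
In the final profile $z_i\geq2\bar z-14\ln H\geq-16\ln H$, so both paths are active.
Pusher keeps $\ceil{e^{H+z_i}}$ chips on path $i$.
\end{proof}

The next step reduces the game to play against a \emph{random Remover}, who names a path by tossing a fair coin.
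Call $a>0$ \emph{$\delta$-good} if the following holds for all large $h$: from every position of strength at least $a$ with all chips on vertex $h$, Pusher beats the random Remover with probability at least $1-\delta$.
We show that Pusher can insure himself against losing such a game.
This generalizes the doubling that accompanies a running chip in~\cite{DGK}.

\begin{proposition}\label{prop:insurance}
If $0<\delta<1$ and $a$ is $\delta$-good, then $\kappa\leq a+\sqrt\delta\,\kappa$.
\end{proposition}

\begin{proof}
Let $c$ be sufficient, $a'>a$ and $b>\sqrt\delta\,c$.
It is enough to show that $a'+b$ is sufficient.
Given a $(k,M)$-position of strength at least $a'+b$, split the chips on every vertex in the proportion $a':b$, up to rounding.
We get two $(k,M')$-positions, with $M'$ independent of $k$, of strengths at least $a'-o(1)$ and $b-o(1)$.
We call the second one the \emph{insurance}.

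Pusher applies Proposition~\ref{prop:descent} to the first position.
Unless he wins, he obtains a bounded set of chips with which he beats the random Remover with probability at least $1-\delta$.
Fix a deterministic strategy that achieves this.
It lasts at most $R$ rounds, where $R$ does not depend on $k$.
Pusher follows it against the actual Remover.
Let $P$ be the probability that the strategy, continued from the current position, would lose to the random Remover.
Initially $P\leq\delta$.
If $P$ ever equals $0$, then the strategy wins whatever the answers are.

Otherwise, in each round the two answers multiply $P$ by $1-\theta$ and $1+\theta$, for some $\theta\in[0,1]$.
Say that naming path $i$ gives the factor $1-\theta$.
Pusher adds to his move a fraction $\theta$ of the insurance weight on path $i$.
He can do so with an error of at most $2^{M+R-k}=o(1)$.
For either answer, the insurance weight on path $i$ is multiplied by the same factor as $P$, up to this error.
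The insurance on the other path does not change.

If the strategy loses, then $P$ ends at $1$, so the product of all the factors is at least $1/\delta$.
Each factor lies in $[2^{-R},2]$, since $P$ is always a positive multiple of $2^{-R}$.
The insurance is therefore a $(k,M'')$-position, with $M''$ independent of $k$, of strength at least $b/\sqrt\delta-o(1)>c$.
Pusher wins with these chips.
\end{proof}

Against the random Remover, Pusher can take the chips one at a time and push each until it is removed or reaches $0$.
Each chip succeeds independently, with probability equal to its weight.
So he loses with probability at most
\begin{equation}\label{eq:single}
 e^{-x-y}\leq e^{-2\sqrt{xy}}.
\end{equation}
Thus every $a>0$ is $e^{-2a}$-good, and Proposition~\ref{prop:insurance} gives $\kappa\leq a/(1-e^{-a})$.
Letting $a\to0$, we obtain $\kappa\leq1$.

To prove that the limit exists, we must transfer a winning strategy from a symmetric position to asymmetric ones of about the same strength.
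We use biased weights as in the continuous game of~\cite{ABC}, and we simulate a biased coin by bold play~\cite{DS}.

\begin{proposition}\label{prop:simulation}
Let $\kappa_0=\liminf_{k\to\infty}t(k)/2^k$.
Every $a>\kappa_0$ is $\delta$-good for every $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
Positions with $x+y\geq\ln(1/\delta)$ are handled by~\eqref{eq:single}.
The set of positive pairs $(x,y)$ with $xy\geq a^2$ and $x+y\leq\ln(1/\delta)$ is compact.
So it is covered by finitely many quadrants $\{x>x_1+\epsilon,\ y>x_2+\epsilon\}$ with $x_1,x_2,\epsilon>0$ and $x_1x_2=\kappa_0^2$.
We fix one such quadrant.
We will choose large numbers $B,g,k,h$, in this order.
The real chips start on vertex $h$.
\smallskip

\noindent\textbf{Imaginary game.}
Take $k$ from a sequence along which $t(k)/2^k\to\kappa_0$, and let $N=t(k)$.
Choose dyadic rationals $p_1,p_2$ with $p_1+p_2=1$ and $Np_1^k\to x_1$.
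Then $p_i=\frac12+O(1/k)$, so $(4p_1p_2)^k\to1$ and $Np_2^k\to x_2$.
Pusher follows a winning strategy in an imaginary $(k,N)$ chip game.
An imaginary chip on vertex $j$ of path $i$ has \emph{value} $p_i^j$.
It is \emph{low} if $j\leq g$, and \emph{high} otherwise.
We say that the path which is not named in a round is \emph{spared}.

Suppose for the moment that in each round path $i$ is spared with probability $p_i$, independently.
Then the total value is a nonnegative martingale starting at $x_1+x_2+o(1)$.
The expected number of chips that ever become low is at most $N(p_1^{k-g}+p_2^{k-g})=(x_1+x_2+o(1))2^g$.
Take $B=10(x_1+x_2)/\delta$.
With probability at least $1-\delta/4$, the total value never exceeds $B$ and at most $B2^g$ chips become low.
Pusher gives up as soon as one of these conditions fails.
\smallskip

\noindent\textbf{Real game.}
Every low imaginary chip will be represented by a real chip on the same vertex of the same path.
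The other real chips are called \emph{sand}.
The \emph{surplus} of a path is the weight of its sand minus the value of its high imaginary chips.
Initially it exceeds $\epsilon-o(1)$.
For the analysis, we let Pusher borrow chips on vertex $h$ if his sand runs out, and we count the debt against the surplus.

Apart from the creation of representatives, the simulation below has at most $R$ rounds, where $R$ does not depend on $h$.
Every chip of sand thus has weight at most $2^{R-h}$.
Rounding the prescribed weights to whole chips therefore causes a total error that tends to $0$ as $h\to\infty$.

Consider an imaginary move in which the high chips pushed on path $i$ have value $v_i$.
\smallskip

\textbf{Case 1.} No low chip is pushed.
Set $(\pi_1,\pi_2)=(p_1,p_2)$.
While $\theta=\min(\pi_1,\pi_2)$ is positive, Pusher pushes sand of weight $\theta v_i/p_i$ on each path $i$.
He then increases $\pi_i$ by $\theta$ for the spared path and decreases it by $\theta$ for the other one.
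As the $p_i$ are dyadic, this stops after a number of rounds bounded independently of $h$.
Each $\pi_i$ is a martingale, so it ends at $1$ with probability $p_i$.
In that event Pusher spares path $i$ in the imaginary game.
On each path $j$ the sand has changed by $(\pi_j-p_j)v_j/p_j$, which is exactly the change in value of the pushed chips.
\smallskip

\textbf{Case 2.} Some low chips are pushed.
Pusher pushes their representatives together with sand of weight $v_i$ on each path $i$, and copies the answer to the imaginary game.
The changes in sand and in value differ by $O(B/k)$, and path $i$ is spared with probability $\frac12$ instead of $p_i$.
This case occurs at most $gB2^g$ times.
So, as $k\to\infty$, its total effect on the surplus is $o(1)$, and it changes the distribution of the imaginary play by $o(1)$ in total variation.
\smallskip

After the move, Pusher creates a representative for each chip that has just become low.
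He takes chips of sand from the relevant path one at a time, pushes each until it is removed or reaches $g$, and stops at the first success.
A chip of weight $w$ succeeds with probability $2^gw$.
Hence, given the past, the weight $X$ of the sand used satisfies $\Ex X=2^{-g}$ and $\Pr(X>\xi)\leq e^{1-2^g\xi}$, so its variance is $O(4^{-g})$.
Meanwhile the value of the high chips has dropped by $p_i^g=2^{-g}+O(1/k)$.
At most $B2^g$ representatives are created.
By Kolmogorov's inequality for martingales, the partial sums of the deviations $X-2^{-g}$ on either path exceed $\epsilon/4$ with probability $O(B2^{-g}/\epsilon^2)$.
We choose $g$ so that this is at most $\delta/4$.

For large $k$ and then large $h$, it follows that with probability at least $1-\delta$ Pusher does not give up and both surpluses stay above $\epsilon/2$ after every step.
In that event he never borrows a chip.
The imaginary game ends with a chip on vertex $0$, and its representative wins the real game.
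\end{proof}

Letting $\delta\to0$ in Propositions~\ref{prop:insurance} and~\ref{prop:simulation}, we get $\kappa\leq\kappa_0$.
Together with~\eqref{eq:limsup}, Proposition~\ref{prop:ln2} and the bound $\kappa\leq1$, this shows that $t(k)/2^k\to\kappa\in[\ln2,1]$.
Since $\pnt(K_{N,N})=1+\max\{k:t(k)\leq N\}$, Theorem~\ref{thm:limit} follows.

It remains to prove the last claim of Corollary~\ref{cor:hyper}.
We know that $m^{OL}(k,2)\geq t(k)$.
For the other direction, let $c>\kappa$ and give Presenter $\ceil{c2^k}$ edges.
He first reveals $T$ vertices, on which $\ceil{2^k/k}$ of the edges form the sets of Proposition~\ref{prop:schedule} with $d=h=k$.
Each remaining edge gets exactly one of these vertices, as evenly as possible.
To avoid a monochromatic edge, Colorer must use each color $(\frac12+o(1))T$ times.
The remaining edges then correspond to chips on vertex $k-1$, with weight $c+o(1)$ on each path.
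As $c>\kappa$, Presenter wins for large $k$.

We have not determined the value of $\kappa$.
By Propositions~\ref{prop:insurance} and~\ref{prop:simulation}, it is the infimum of the numbers that are $\delta$-good for every $\delta>0$, so finding it is a question about play against a fair coin.

\end{document}
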